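\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}

\title{Stabilization of non-contractive fixed-point iterations\\
by Anderson acceleration with finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
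\maketitle

\begin{abstract}
In this paper, we ask how much memory Anderson acceleration needs in order to make a divergent
fixed-point iteration converge. Both, Kumar, Nordbotten and Radu conjectured that depth $m$ suffices
for a symmetric iteration matrix $M$ with $m$ eigenvalues outside the unit disk. We show that the answer
depends on the sign of these eigenvalues. If $I-M$ is positive definite and $p$ eigenvalues of $M$ are at
most $-1$, then the unmodified sliding-window method converges from every start for all $m\ge p+31$,
whatever the dimension and the size of these eigenvalues. Depth $p-1$ can fail from a warm start, so the
result is sharp up to an additive constant. If eigenvalues larger than $1$ are admitted, the conjecture is
false for every $m$. A second convergence theorem allows for constrained coefficients and a
non-symmetric contractive part. Both theorems carry over to unstable fixed points of nonlinear maps when the
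coefficients are bounded. Finally, we obtain convergence of the accelerated Fixed-Stress-L-scheme for tuning
parameters at which the plain scheme may diverge, with a depth that need not grow under mesh refinement.
\end{abstract}

\section{Introduction}

Splitting and linearization schemes for coupled problems usually contain a stabilization parameter. When it is
too small, the scheme overshoots, and the iteration matrix acquires eigenvalues below $-1$. In practice, such
schemes are often rescued by Anderson acceleration~\cite{Anderson}. With depth $m$, this method, denoted AA($m$),
mixes the $m+1$ most recent iterates by least squares.

Both, Kumar, Nordbotten and Radu~\cite{Both} observed this effect for fixed-stress schemes in unsaturated
poromechanics. They proved it for a restarted variant of AA(1), when the initial error lies in the span of two
eigenvectors. For the usual sliding window they stated the following claim~\cite[Section~7.3]{Both}.
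\begin{itemize}
\item[(C)] Let $M$ be symmetric, $I-M$ invertible, and let exactly $m$ eigenvalues of $M$ have modulus larger
than one. Then AA($m$), applied to $x\mapsto Mx+b$, converges for every initial guess.
\end{itemize}

The convergence theory of the sliding window has so far concentrated on contractions. Toth and
Kelley~\cite{TothKelley} proved convergence for affine contractions, and local convergence for nonlinear ones
with bounded coefficients. Chen and Kelley~\cite{ChenKelley} treated non-negative coefficients. Garner, Lerman
and Zhang~\cite{Garner} proved an improved convergence factor for symmetric contractions, and Lerman and
Zhang~\cite{LermanZhang} characterized the affine contractions for which the factor $\|M\|$ is improved.
Quartz, Liu and De~Sterck~\cite{Quartz} determined which Lipschitz constants below one guarantee global convergence.

Less is known without contractivity. With unlimited depth, the method is closely related to
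GMRES~\cite{WalkerNi}. Pollock and Rebholz~\cite{PollockRebholz} give one-step estimates for a class of
non-contractive maps. These involve the gain of the least-squares problem, which is not known in advance.
Restarted and alternating variants are studied in~\cite{Krzysik,HeLeveque}; there the stored vectors form
a Krylov sequence, a structure which the sliding window loses. The recursive projection method of Shroff and
Keller~\cite{ShroffKeller} stabilizes an iteration by computing its unstable subspace. Claim~(C) says that
AA($m$) achieves the same without computing that subspace and with comparable storage. We are not aware of an
earlier theorem of this type for any fixed depth.

This work contains four results.
\begin{itemize}
\item If $M$ is symmetric, $I-M$ is positive definite, and $p$ eigenvalues are at most $-1$, then AA($m$)
converges from every start for $m\ge p+31$, cf.\ Corollary~\ref{cor:count}. More generally, the required depth is
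governed by the sum of the reciprocal moduli of the most negative eigenvalues, cf.\ Theorem~\ref{thm:main}.
For warm starts, both statements are sharp up to their absolute constants, cf.\ Proposition~\ref{prop:cycle}.
\item For a contraction minus a positive semidefinite matrix of rank $p$, depth $4p+4$ suffices, also with
constrained coefficients, cf.\ Theorem~\ref{thm:constrained}. This extends local convergence results of
Toth--Kelley type to unstable fixed points, cf.\ Theorem~\ref{thm:nonlinear}.
\item Claim~(C) is false for every $m$, cf.\ Proposition~\ref{prop:false}. For warm starts, no depth compensates
for even one eigenvalue larger than $1$, cf.\ Proposition~\ref{prop:positive}.
\item The accelerated Fixed-Stress-L-scheme of~\cite{Both} converges for stabilization parameters far below the range
covered there, if a suitable norm is used, cf.\ Corollary~\ref{cor:fsl}.
\end{itemize}
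We do not decide whether the constant $31$ can be replaced by $0$.

Section~\ref{sec:setting} fixes the method and the assumptions. Section~\ref{sec:slow} reduces convergence to a
counting problem, which is solved for the unmodified method in Section~\ref{sec:main} and for its constrained
variants in Section~\ref{sec:constrained}. Section~\ref{sec:limits} contains the counterexamples,
Section~\ref{sec:fsl} the application to poromechanics, and Section~\ref{sec:conclusion} the open questions.

\section{Setting -- Anderson acceleration with a sliding window}\label{sec:setting}

We work in $\R^n$ with the inner product $\ip{\cdot}{\cdot}$ and the norm $\|\cdot\|$ used in the least-squares
problems. Symmetry and operator norms refer to this inner product. For a map $g$ and iterates $x_k$, let $r_k=g(x_k)-x_k$.

\paragraph{Scheme}
Let $m\ge1$, and let $x_{-s},\dots,x_0$ be given, $0\le s\le m$. For $k=0,1,\dots$, set
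$I_k=\{\max(-s,k-m),\dots,k\}$, choose $\alpha\in\mathcal A_k$ minimizing $\|\sum_{j\in I_k}\alpha_jr_j\|$, and define
\[
 y_k=\sum_{j\in I_k}\alpha_jr_j,\qquad x_{k+1}=\sum_{j\in I_k}\alpha_j\,g(x_j).
\]
For \emph{plain} AA($m$), the set $\mathcal A_k$ consists of all $\alpha$ with $\sum_j\alpha_j=1$. For
\emph{constrained} AA($m$), it is any convex subset of this hyperplane which contains the unit vectors and on which the
minimum is attained. Examples are the plain method, the constraint $\alpha\ge0$ from~\cite{ChenKelley},
and the constraint $\sum_j|\alpha_j|\le\Lambda$ with $\Lambda\ge1$. Any minimizer may be taken. We call $s=0$ the
\emph{standard start} and $s>0$ a \emph{warm start}. All convergence results below hold for both.

\paragraph{Properties}
As in~\cite{Garner,LermanZhang}, we view $y_k$ as a projection of the origin. With $N_k=\|y_k\|^2$, optimality gives
\begin{equation}\label{eq:opt}
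 \ip{y_k}{r_j}\ge N_k\qquad(j\in I_k),
\end{equation}
with equality for the plain method. In particular, $\|y_0\|\le\|r_0\|$. If $g(x)=Mx+b$, then $r_{k+1}=My_k$, and hence
\begin{equation}\label{eq:adm}
 \ip{y_j}{My_i}\ge N_j\qquad(0\le i<j\le i+m+1).
\end{equation}
We call a sequence satisfying~\eqref{eq:adm} \emph{$m$-admissible}, and \emph{exact} if equality holds throughout.
Both properties persist when $m$ is decreased. The convergence proofs for affine maps use nothing about the
algorithm except~\eqref{eq:opt} and $r_{k+1}=My_k$.

\paragraph{Assumptions}
We consider two classes of iteration matrices.
\begin{itemize}
\item[(A1)] $M=M_0-P$, where $\|M_0\|\le\kappa$ with $0<\kappa<1$, and $P$ is symmetric positive semidefinite.
\item[(A2)] $M$ is symmetric, and its largest eigenvalue satisfies $\lambda_{\max}<1$.
\end{itemize}
There is no bound on $P$ or on the negative eigenvalues. Assumption~(A2) implies~(A1), with $M_0=\kappa I$ and any
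$\kappa\in(0,1)$ satisfying $\kappa\ge\lambda_{\max}$. Under~(A1) we have $\ip{(I-M)u}{u}\ge(1-\kappa)\|u\|^2$.
Thus an affine map has a unique fixed point $x_*$, and $\|x_k-x_*\|\le\|r_k\|/(1-\kappa)$.

For a symmetric matrix $A$, let $c_l(A)$ be the positive part of its $l$-th largest eigenvalue, and $c_l(A)=0$ for
$l>n$. With $1/0=\infty$, we define the harmonic sums
\[
 H_q(A)=\sum_{l=1}^q\frac1{c_l(A)} .
\]

\section{Reduction to slow index sets}\label{sec:slow}

The residuals need not decrease from step to step. Instead, we follow the smallest combination of a group of
consecutive vectors $y_j$, in a norm adapted to the unstable directions. Under~(A1), let
\[
 B=I+P/\kappa,\qquad (u,v)_B=\ip{Bu}{v},\qquad |u|_B^2=(u,u)_B .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:MB}
 |\ip{w}{Mv}|\le\kappa\|v\|\|w\|+\ip{Pv}{v}^{1/2}\ip{Pw}{w}^{1/2}\le\kappa\,|v|_B|w|_B .
\end{equation}

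\begin{definition}
Let $\{y_k\}$ be a sequence. A finite index set $J$ is \emph{slow} if there are a level $V>0$ and vectors $\omega,\omega'$ with
\begin{equation}\label{eq:slow}
 |\omega|_B^2\le V,\quad|\omega'|_B^2<V,\qquad
 (\omega,y_j)_B\ge N_j,\quad(\omega',y_j)_B\ge V\quad(j\in J).
\end{equation}
It is \emph{exactly slow} if the last two relations are equalities. We write $J^+=\{j\in J:N_j>V\}$ and $J^-=J\setminus J^+$.
\end{definition}

The vector $\omega$ will record the progress made before $J$. The vector $\omega'$ will record that no combination of the
$y_j$, $j\in J$, reaches the next level. The empty set is exactly slow.

\begin{lemma}[Segmentation]\label{lem:segment}
Assume~(A1), and let $\{y_k\}$ be $m_0$-admissible. Suppose that $|J|+|J'|\le m_0$ whenever $J$ and $J'$ are slow,
$J$ precedes $J'$, and $J\cup J'$ lies within $m_0+2$ consecutive indices. Then
\[
 \|My_k\|\le C\kappa^{(k+1)/(m_0+1)}\|y_0\|\qquad(k\ge0),
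\]
where $C\ge1$ depends only on $\|M\|$ and $\kappa$. For an exact sequence, the hypothesis is needed only for exactly slow sets.
\end{lemma}

\begin{proof}
If $y_0=0$, then all $y_k$ vanish by~\eqref{eq:adm}. Otherwise, let $V_t=\kappa^{2t}|y_0|_B^2>0$. For $J\ne\emptyset$, let
$\Phi(J)$ be the minimum of $|v|_B^2$ over the convex hull of $\{y_j\}_{j\in J}$. In the exact case, use the affine hull instead,
and read ``exactly slow'' for ``slow''; the inner-product inequalities below then become equalities.

We construct adjacent intervals $J_0=\{0\},J_1,J_2,\dots$ such that $1\le|J_t|\le m_0+1$, $\Phi(J_t)\le V_t$, and the set
$J_t^\circ$, obtained by deleting the last index of $J_t$, is slow. This holds for $t=0$. Given $J_t$, choose $v_t$ in its hull with
$|v_t|_B^2\le V_t$, and let $R$ consist of the $m_0+2-|J_t|$ indices following $J_t$. By~\eqref{eq:adm},
\begin{equation}\label{eq:witness}
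 \ip{y_j}{Mv_t}\ge N_j\qquad(j\in R).
\end{equation}
Thus $\omega=B^{-1}Mv_t$ satisfies $(\omega,y_j)_B\ge N_j$ on $R$, and $|\omega|_B^2\le V_{t+1}$ by~\eqref{eq:MB}.

Every non-empty $J\subset R$ with $\Phi(J)>V_{t+1}$ is slow at level $V_{t+1}$. Indeed, the minimizer $v$ defining $\Phi(J)$ satisfies
$(v,y_j)_B\ge\Phi(J)$ on $J$, so we can take $\omega'=V_{t+1}v/\Phi(J)$. Since $|J_t^\circ|+|R|=m_0+1$, the set $R$ is not slow.
Hence $\Phi(R)\le V_{t+1}$. Let $J_{t+1}$ be the shortest non-empty initial part of $R$ with $\Phi(J_{t+1})\le V_{t+1}$.
By minimality, $J_{t+1}^\circ$ is slow. This completes the construction.

For $k\in J_{t+1}$, Eq.~\eqref{eq:witness} gives $\|y_k\|\le\|Mv_t\|\le\|M\|\kappa^t|y_0|_B$, and $k\le(t+1)(m_0+1)$.
The claim follows, as $\|P\|\le\|M\|+1$.
\end{proof}

It remains to show that slow sets are small. We will do so by showing that a large slow set forces many very negative
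eigenvalues, using the following form of the min-max principle.

\begin{lemma}[Trace bound]\label{lem:trace}
Let $A$ be symmetric, and let finitely many vectors $u_j$ and weights $a_j>0$ be given. Suppose that, for all $\xi$ in a subspace
$\mathcal S$ of dimension $q\ge1$, the vector $w=\sum_j\xi_ju_j$ satisfies $\ip{Aw}{w}\ge\sum_ja_j\xi_j^2$. Then
$H_q(A)\le\sum_j\|u_j\|^2/a_j$.
\end{lemma}

\begin{proof}
Equip the coefficients with the norm $(\sum_ja_j\xi_j^2)^{1/2}$. The map $\xi\mapsto w$ is injective on $\mathcal S$. Let
$0<\sigma_1\le\dots\le\sigma_q$ be the singular values of its restriction to $\mathcal S$. Comparing Hilbert--Schmidt norms gives
$\sum_l\sigma_l^2\le\sum_j\|u_j\|^2/a_j$. On the $l$-dimensional image of the span of the first $l$ singular vectors, we have
$\ip{Aw}{w}\ge\|w\|^2/\sigma_l^2$. Hence $1/c_l(A)\le\sigma_l^2$.
\end{proof}

\section{Convergence theory for the unmodified method}\label{sec:main}

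Throughout this section, assume~(A2), and let $\kappa\in(2/3,1)$ with $\kappa\ge\lambda_{\max}$. We take $M_0=\kappa I$, so that
$B=2I-M/\kappa$. Let $\{y_k\}$ be exact and $m_0$-admissible, and define
\[
 a_j=\ip{(I-M)y_j}{y_j}/\kappa .
\]
We write $i\vee j$ and $i\wedge j$ for the larger and the smaller index. If $\xi$ is supported within $m_0+2$ consecutive indices
and $w=\sum_j\xi_jy_j$, then exactness and the symmetry of $M$ give
\begin{equation}\label{eq:gram}
 -\ip{Mw}{w}=\kappa\sum_ja_j\xi_j^2-\sum_{i,j}\xi_i\xi_jN_{i\vee j}.
\end{equation}
The plan is to show that, on an exactly slow set, the diagonal term in~\eqref{eq:gram} dominates up to a bounded number of
directions. In the next two lemmas, $J$ is a non-empty exactly slow set within $m_0+2$ consecutive indices, $V$ is its level, and $e_j=N_j-V$.
For $j\in J$ we have $y_j\ne0$ by~\eqref{eq:slow}, and hence $a_j>0$.

\begin{lemma}[Size of the weights]\label{lem:weights}
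There are vectors $z^+,z^-$ and a number $\gamma>0$ such that
\[
 \text{(i)}\quad\sum_{j\in J^\pm}\frac{\|y_j-z^\pm\|^2}{a_j}\le\frac12,\qquad\qquad
 \text{(ii)}\quad\sum_{j\in J}\frac{\gamma+e_j^2/(4\gamma)}{a_j}\le8 .
\]
\end{lemma}

\begin{proof}
Let $\xi\ge0$ be supported on $J$, and set $w=\sum\xi_jy_j$, $S=\sum\xi_j$ and $E=\sum\xi_je_j$. We have
\[
 2\|w\|^2=\sum_{i,j}\xi_i\xi_j\big(N_i+N_j-\|y_i-y_j\|^2\big),\qquad N_i+N_j-N_{i\vee j}/\kappa\le V+e_{i\wedge j}.
\]
Inserting this and~\eqref{eq:gram} into $|w|_B^2=2\|w\|^2-\ip{Mw}{w}/\kappa$ yields
\begin{equation}\label{eq:basic}
 \sum_ja_j\xi_j^2\ge|w|_B^2-VS^2+\sum_{i,j}\xi_i\xi_j\big(\|y_i-y_j\|^2-e_{i\wedge j}\big).
\end{equation}
Moreover, $(\omega,w)_B=VS+E$ and $(\omega',w)_B=VS$.

\emph{Proof of (i).} Expanding $|w-S\omega'|_B^2\ge0$ and $|w-S\omega|_B^2\ge0$, we get
\[
 |w|_B^2-VS^2\ge0,\qquad|w|_B^2-VS^2\ge2SE=\sum_{i,j}\xi_i\xi_j(e_i+e_j).
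\]
Use the first bound if $\xi$ is supported on $J^-$, where $e_j\le0$, and the second if $\xi$ is supported on $J^+$, where $e_j>0$.
In both cases, \eqref{eq:basic} gives $\sum a_j\xi_j^2\ge\sum\xi_i\xi_j\|y_i-y_j\|^2$. If $J^\pm\neq\emptyset$, choose $\xi_j=1/a_j$ on $J^\pm$ and $z^\pm=w/S$.
The inequality becomes $S\ge2S\sum_{j\in J^\pm}\|y_j-z^\pm\|^2/a_j$.

\emph{Proof of (ii).} Enlarge the space, with its $B$-inner product, by one orthogonal coordinate. Give $\omega$, $\omega'$ and the $y_j$ the new components
$(V-|\omega|_B^2)^{1/2}$, $-(V-|\omega'|_B^2)^{1/2}$ and $0$, respectively. Then $\omega\ne\omega'$, both have squared norm $V$, and their inner products
with $w$ are unchanged. Let
\[
 \bar\omega=\tfrac12(\omega+\omega'),\qquad\eta=\tfrac12(\omega-\omega'),\qquad\gamma=|\eta|_B^2>0 .
\]
Then $(\bar\omega,\eta)_B=0$, $|\bar\omega|_B^2=V-\gamma$, $(\bar\omega,w)_B=VS+E/2$ and $(\eta,w)_B=E/2$. The inequality
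$|w-S\bar\omega|_B^2\ge(w-S\bar\omega,\eta)_B^2/\gamma$ reads
\[
 |w|_B^2-VS^2\ge SE+\gamma S^2+E^2/(4\gamma).
\]
Write $e_j=2\gamma t_j$ and $t_j=\tan\theta_j$ with $|\theta_j|<\pi/2$. From~\eqref{eq:basic}, we obtain
\begin{equation}\label{eq:angles}
 \sum_ja_j\xi_j^2\ge\gamma\sum_{i,j}\xi_i\xi_j\big(1+t_it_j-|t_i-t_j|\big)
 =\gamma\sum_{i,j}\xi_i\xi_j\,\frac{\cos(\theta_i-\theta_j)-|\sin(\theta_i-\theta_j)|}{\cos\theta_i\cos\theta_j}.
\end{equation}
The terms of the sum in~(ii) are
\begin{equation}\label{eq:lengths}
 \ell_j=\frac{\gamma}{a_j\cos^2\theta_j}.
\end{equation}
Divide $(-\pi/2,\pi/2)$ into four intervals of length $\pi/4$. Fix one of them, and let $Q$ be the sum of the $\ell_j$ for which $\theta_j$ lies in it.
Choose $\xi_j=1/(a_j\cos\theta_j)$ for these indices and $\xi_j=0$ otherwise. By concavity, $\cos x-\sin x\ge1-4x/\pi$ on $[0,\pi/4]$.
Hence~\eqref{eq:angles} gives, with sums over the chosen indices,
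\[
 Q\ge Q^2-\frac4\pi\sum_{i,j}\ell_i\ell_j|\theta_i-\theta_j| .
\]
With $G(x)=\sum_{\theta_j\le x}\ell_j$, the double sum equals $\int2G(Q-G)\,dx\le(\pi/4)\,Q^2/2$. Thus $Q\ge Q^2/2$, that is, $Q\le2$.
Summing over the four intervals proves~(ii).
\end{proof}

The next step is a weighted inequality of Opial type~\cite{Opial}.

\begin{lemma}[Removal of $13$ directions]\label{lem:opial}
There is a subspace $\mathcal S_J\subset\R^J$ of codimension at most $13$ on which
\[
 \sum_{j\in J^+}\xi_j=\sum_{j\in J^-}\xi_j=0,\qquad\sum_{i,j\in J}\xi_i\xi_jN_{i\vee j}\le\frac23\sum_{j\in J}a_j\xi_j^2 .
\]
\end{lemma}

\begin{proof}
Place intervals of the lengths $\ell_j$ from~\eqref{eq:lengths} next to each other, in the order of their indices. They fill an interval $[0,\ell]$, and $\ell\le8$.
On the $j$-th interval, define the step functions
\[
 \theta=\theta_j,\qquad e=e_j=2\gamma\tan\theta,\qquad\varrho=a_j\ell_j=\gamma/\cos^2\theta .
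\]
For $\xi\in\R^J$, let $F$ be continuous with $F(0)=0$ and slope $\xi_j/\ell_j$ on the $j$-th interval. Its values at the break points are the partial sums of $\xi$. Therefore
\[
 \sum_ja_j\xi_j^2=\int_0^\ell\varrho\,(F')^2,\qquad\sum_{i,j}\xi_i\xi_je_{i\vee j}=\int_0^\ell2eFF' .
\]
Define $\mathcal S_J$ by the conditions $F(k\ell/12)=0$, $k=1,\dots,12$, and $\sum_{J^+}\xi_j=0$. As $F(\ell)=\sum_J\xi_j$, the sum over $J^-$ vanishes as well, and
$\sum\xi_i\xi_jN_{i\vee j}=\sum\xi_i\xi_je_{i\vee j}$.

Let $I$ be one of the twelve intervals between the prescribed zeros. Then $|I|\le2/3$, and $2|F|\le\int_I|F'|$ on $I$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \int_I2eFF'&\le\int_I|F'|\int_I|eF'|\le\Big(\int_I\frac1\varrho\Big)^{1/2}\Big(\int_I\frac{e^2}\varrho\Big)^{1/2}\int_I\varrho\,(F')^2\\
 &=2\Big(\int_I\cos^2\theta\Big)^{1/2}\Big(\int_I\sin^2\theta\Big)^{1/2}\int_I\varrho\,(F')^2\le|I|\int_I\varrho\,(F')^2 .
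\end{align*}
Summing over $I$ gives the result.
\end{proof}

We can now prove the main result.

\begin{theorem}[Stabilization by plain Anderson acceleration]\label{thm:main}
Let $g(x)=Mx+b$ satisfy~(A2), and let $m_0\ge26$ be such that
\[
 H_{m_0-25}(-M)>6 .
\]
Choose $\kappa\in(2/3,1)$ with $\kappa\ge\lambda_{\max}$ and $H_{m_0-25}(-M)>6/(3\kappa-2)$. Then, for every $m\ge m_0$, every run of plain AA($m$) satisfies
\begin{equation}\label{eq:rate}
 \|r_k\|\le C\kappa^{k/(m_0+1)}\|r_0\|\qquad(k\ge0),
\end{equation}
where $C$ depends only on $\|M\|$ and $\kappa$.
\end{theorem}

\begin{proof}
The sequence $\{y_k\}$ is exact and $m_0$-admissible. We verify the hypothesis of Lemma~\ref{lem:segment}. Suppose that $J$ and $J'$ are exactly slow,
$J$ precedes $J'$, their union lies within $m_0+2$ consecutive indices, and $|J|+|J'|\ge m_0+1$. Let $\mathcal S=\mathcal S_J\oplus\mathcal S_{J'}$, with
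$\mathcal S_\emptyset=\{0\}$. Then $\dim\mathcal S\ge m_0-25$.

Let $\xi\in\mathcal S$ and $w=\sum\xi_jy_j$. The terms in~\eqref{eq:gram} which couple $J$ and $J'$ add up to a multiple of
$(\sum_{i\in J}\xi_i)(\sum_{j\in J'}\xi_jN_j)$, which vanishes. By Lemma~\ref{lem:opial},
\[
 -\ip{Mw}{w}\ge\Big(\kappa-\frac23\Big)\sum_ja_j\xi_j^2 .
\]
The coefficients sum to zero on each of the four sets $J^\pm,J'^\pm$. Thus $w=\sum\xi_ju_j$, where $u_j$ is $y_j$ minus the center of its set from
Lemma~\ref{lem:weights}(i). That lemma gives $\sum\|u_j\|^2/a_j\le2$. Lemma~\ref{lem:trace} now yields
\[
 H_{m_0-25}(-M)\le\frac{2}{\kappa-2/3}=\frac6{3\kappa-2},
\]
a contradiction. Hence Lemma~\ref{lem:segment} applies, and~\eqref{eq:rate} follows from $r_{k+1}=My_k$ and $\|y_0\|\le\|r_0\|$.
\end{proof}

\begin{corollary}[Claim (C) up to an additive constant]\label{cor:count}
Assume~(A2), and let $M$ have $p$ eigenvalues in $(-\infty,-1]$, counted with multiplicity. If $m\ge p+31$, then plain AA($m$) converges r-linearly from every start.
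If $m\ge p+32$, then~\eqref{eq:rate} holds with $m_0=p+32$ and $\kappa=\max\{\lambda_{\max},0.96\}$.
\end{corollary}

\begin{proof}
We have $c_l(-M)<1$ for $l>p$. Hence $H_{p+6}(-M)>6$ and $H_{p+7}(-M)>7>6/0.88$.
\end{proof}

\begin{remark}[Large and moderate eigenvalues]
The convergence factor in the second part of Corollary~\ref{cor:count} does not depend on the size of the unstable eigenvalues. Only the constant $C$ does.
Eigenvalues of moderate size are cheaper than the corollary suggests. If all but $p$ eigenvalues are at least $-c$, where $c>0$, then Theorem~\ref{thm:main} applies
as soon as $m>p+6c+25$.
\end{remark}

\section{Constrained coefficients, non-symmetric and nonlinear iterations}\label{sec:constrained}

Without symmetry and exactness, identity~\eqref{eq:gram} is lost. We replace it by an argument that uses only signs. It refines the classical
fact that $\R^p$ contains at most $p+1$ mutually obtuse vectors~\cite{Rankin}.

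\begin{lemma}[Obtuse families]\label{lem:obtuse}
Let $A$ be symmetric positive semidefinite, and let $u_1,\dots,u_q$, $q\ge2$, satisfy
\[
 \ip{Au_i}{u_j}<-\tfrac12\big(\|u_i\|^2+\|u_j\|^2\big)\qquad(i\ne j).
\]
Then $H_{q-1}(A)<1$.
\end{lemma}

\begin{proof}
The hypothesis implies $b_j:=\|u_j\|^2>0$. Let $U_{ij}=\ip{Au_i}{u_j}$, and choose $\varepsilon>0$ with $-U_{ij}\ge(1+\varepsilon)(b_i+b_j)/2$ for $i\ne j$.
The matrix $U$ is positive semidefinite and has negative off-diagonal entries. By the Perron--Frobenius theorem, $U\phi=\mu\phi$ for some $\mu\ge0$ and some
$\phi>0$ with $\sum\phi_j=1$. Let $\bar b=\sum\phi_jb_j$. For $\xi_j=\phi_jt_j$ with $\sum\xi_j=0$, we obtain
\begin{align*}
 \xi^\top U\xi&=\mu\sum_j\xi_j^2-\frac12\sum_{i,j}U_{ij}\phi_i\phi_j(t_i-t_j)^2\\
 &\ge\frac{1+\varepsilon}2\sum_{i,j}b_i\phi_i\phi_j(t_i-t_j)^2=(1+\varepsilon)\sum_j\frac{b_j+\bar b}{2\phi_j}\,\xi_j^2 .
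\end{align*}
Lemma~\ref{lem:trace} and Jensen's inequality give $(1+\varepsilon)H_{q-1}(A)\le\sum_j\phi_j\,2b_j/(b_j+\bar b)\le1$.
\end{proof}

\begin{theorem}[Stabilization by constrained Anderson acceleration]\label{thm:constrained}
Let $g(x)=Mx+b$ satisfy~(A1), and let $h\ge1$ be an integer with $\kappa H_h(P)\ge1$. Then, for every $m\ge4h$, every run of constrained AA($m$)
satisfies~\eqref{eq:rate} with $m_0=4h$. In particular, $m\ge4\operatorname{rank}P+4$ suffices.
\end{theorem}

\begin{proof}
Let $J$ be slow and lie within $m_0+2$ consecutive indices. For $i<j$ in $J$, Eq.~\eqref{eq:adm} gives $\ip{Py_i}{y_j}\le\kappa(N_i+N_j)/2-N_j$. Hence
\[
 (y_i,y_j)_B\le N_i+N_j-N_j/\kappa-\tfrac12\|y_i-y_j\|^2\le N_i-\tfrac12\|y_i-y_j\|^2 .
\]
Set $u_j=y_j-\omega$ on $J^+$ and $u_j=y_j-\omega'$ on $J^-$. By~\eqref{eq:slow},
\[
 (u_i,u_j)_B+\tfrac12\|u_i-u_j\|^2\le
 \begin{cases}V-N_j<0,&i,j\in J^+,\\ N_i-2V+|\omega'|_B^2<0,&i,j\in J^-.\end{cases}
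\]
The left-hand side equals $\ip{Pu_i}{u_j}/\kappa+\frac12(\|u_i\|^2+\|u_j\|^2)$. As $H_h(P/\kappa)=\kappa H_h(P)\ge1$, Lemma~\ref{lem:obtuse} shows that $|J^\pm|\le h$.
Thus two such slow sets contain at most $4h$ indices together, and Lemma~\ref{lem:segment} applies. Finally, $H_h(P)=\infty$ for $h=\operatorname{rank}P+1$.
\end{proof}

In the situation of Corollary~\ref{cor:count}, we may take for $-P$ the part of $M$ belonging to the $p$ unstable eigenvalues. Hence plain AA($m$) converges whenever
\begin{equation}\label{eq:depth}
 m\ge\min\{p+31,\;4p+4\}.
\end{equation}

We turn to nonlinear maps. As in~\cite{TothKelley}, the coefficients have to be bounded, but $g$ need not be contractive in any norm.

\begin{theorem}[Local convergence to an unstable fixed point]\label{thm:nonlinear}
Let $g$ be defined near $x_*=g(x_*)$ and differentiable at $x_*$. Let $M=g'(x_*)$, the depth $m$ and the variant of AA($m$) satisfy the hypotheses of
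Theorem~\ref{thm:main} or of Theorem~\ref{thm:constrained}. Let $\Lambda\ge1$ and $\kappa^{1/(m_0+1)}<\beta<1$. Then there are $\delta,C'>0$ with the following property.
If $\varepsilon_0=\max_{j\in I_0}\|x_j-x_*\|\le\delta$, and if $\sum_j|\alpha_j|\le\Lambda$ in every step, then
\[
 \|x_k-x_*\|\le C'\beta^k\varepsilon_0\qquad(k\ge0).
\]
\end{theorem}

\begin{proof}
Let $x_*=0$ and $\varepsilon_k=\max_{j\in I_k}\|x_j\|$. By differentiability and the bound on the coefficients,
$x_{k+1}=M\sum_j\alpha_jx_j+o(\varepsilon_k)$. Hence $\varepsilon_{k+1}\le C_1\varepsilon_k$ for small $\varepsilon_k$.

For the linear map $x\mapsto Mx$, estimate~\eqref{eq:rate} gives $\varepsilon_K\le C_2\kappa^{K/(m_0+1)}\varepsilon_0$ for $K\ge m$. Fix $K\ge m$ with
$C_2\kappa^{K/(m_0+1)}<\beta^K$. We claim that $\varepsilon_K\le\beta^K\varepsilon_0$ for all nonlinear runs with sufficiently small $\varepsilon_0$.

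Otherwise, there is a sequence of runs violating this bound, with $0<\varepsilon_0\to0$. Divide each run by its $\varepsilon_0$. Along a subsequence, $s$ is constant, and the
scaled iterates and the coefficients of the first $K$ steps converge. The limit has $\varepsilon_0=1$ and $\varepsilon_K\ge\beta^K$. For $k<K$, it satisfies
$x_{k+1}=M\sum_j\alpha_jx_j$ and~\eqref{eq:opt} with $r_j=(M-I)x_j$, with equality in the plain case. Continue it by plain AA($m$) for $x\mapsto Mx$.
The resulting sequence has all properties used in the proof of~\eqref{eq:rate}. Hence $\varepsilon_K<\beta^K$, a contradiction.

The tail of a run is again a run, with a warm start. The result follows by iterating the claim.
\end{proof}

In the setting of Theorem~\ref{thm:constrained}, the bound on the coefficients can be imposed as a constraint. Theorem~\ref{thm:nonlinear} then contains no hypothesis on the run.

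\section{Limitations -- Short windows and eigenvalues larger than one}\label{sec:limits}

In this section, $\R^n$ carries the Euclidean inner product and $I-M$ is invertible. Thus residuals determine iterates, and the initial residuals can be prescribed freely.

\subsection{The depth cannot be reduced below $p$}

\begin{proposition}\label{prop:cycle}
Let $m\ge1$ and $M=-\diag(c_1,\dots,c_{m+1})$, where $c_l>0$ and $\sum_l1/c_l=1$. Then there is a warm start from which plain and constrained AA($m$) are periodic,
with $\|y_k\|=1$ for all $k$.
\end{proposition}

\begin{proof}
Let $W=-M^{-1}$. The matrix $Z=\diag(W,-1)$ has trace zero. Hence there is an orthonormal basis $o_1,\dots,o_{m+2}$ with $\ip{Zo_i}{o_i}=0$: choose one such unit vector,
and repeat with the traceless compression of $Z$ to its complement. As $W$ is positive definite, the last entry of $o_i$ is non-zero. After changing signs,
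$o_i=\sqrt{\pi_i}\,(W^{-1/2}v_i,1)$ with $\pi_i>0$. Then $\|v_i\|=1$, and $\ip{v_i}{Mv_j}=1$ for $i\ne j$. The identity $\sum_jo_jo_j^\top=I$ gives
\[
 \sum_j\pi_j=1,\qquad\sum_j\pi_jv_j=0,\qquad\sum_j\pi_jv_jv_j^\top=W .
\]
Consequently,
\[
 v_i=\sum_{j\ne i}\pi_j\big(1-\ip{v_i}{v_j}\big)Mv_j ,
\]
and the coefficients are non-negative with sum one. Since $\ip{v_i}{Mv_j}=\|v_i\|^2$, the vector $v_i$ is the point of least norm in both the convex and the affine hull of
$\{Mv_j\}_{j\ne i}$. Starting from the residuals $Mv_1,\dots,Mv_{m+1}$, the vectors $y_k$ therefore run cyclically through $v_{m+2},v_1,v_2,\dots$
\end{proof}

Taking all $c_l=m+1$, we find for each $p\ge2$ a matrix satisfying~(A2), with $p$ unstable eigenvalues, for which depth $p-1$ fails. Hence the smallest depth that
works for all such matrices and all starts lies between $p$ and the bound in~\eqref{eq:depth}. In the same way, the condition $H_{m-25}(-M)>6$ of Theorem~\ref{thm:main}
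cannot be weakened to $H_{m+1}(-M)\ge1$.

\subsection{Definiteness cannot be omitted}

\begin{proposition}\label{prop:false}
Claim~(C) is false for every $m\ge1$, already for the standard start.
\end{proposition}

\begin{proof}
For $m=1$, take $M=\diag(2,-2/3,0)$ and $r_0=(5,3\sqrt3,10)$. Then $y_0=r_0$, and the run continues as follows:
\[
\begin{array}{c|ccccc}
 k&1&2&3&4&5\\\hline
 r_k&(10,-2\sqrt3,0)&(16,0,0)&(8,8/\sqrt3,0)&(8,-8/\sqrt3,0)&(16,0,0)\\
 y_k&(8,0,4)&(4,-4\sqrt3,0)&(4,4\sqrt3,0)&(8,0,0)&(4,-4\sqrt3,0)
\end{array}
\]
Indeed, $r_{k+1}=My_k$, each $y_k$ lies on the line through $r_{k-1}$ and $r_k$, and $\ip{y_k}{r_{k-1}}=\ip{y_k}{r_k}=\|y_k\|^2$. As $(r_5,r_6)=(r_2,r_3)$, the run has period three.

For $m\ge2$, take $M=\diag(2,-2,2,\dots,2)\in\R^{m\times m}$ and $r_0=(\sqrt3,1,0,\dots,0)$. Every vector $r=M^jr_0$ satisfies $\ip{r}{Mr}=\|r\|^2$.
As long as the window contains $r$ and otherwise only copies of $r$ and $Mr$, we have $y_k=r$ and $r_{k+1}=Mr$. Starting from a window of copies of $r$, we thus reach a window of
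copies of $Mr$ after $m+1$ steps. Hence $\|r_k\|=2^{\lceil k/(m+1)\rceil}\|r_0\|$.
\end{proof}

The second example relies on exact stagnation. The next result shows that the obstruction persists without stagnation, for a positive definite matrix with a single unstable eigenvalue.
Its proof is given in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:positive}
Let $m\ge1$, $0<\lambda_-<1<\lambda_+$ and $M=\diag(\lambda_+,\lambda_-,\dots,\lambda_-)\in\R^{(m+1)\times(m+1)}$. Then there are $\rho>1$ and a warm start from which plain AA($m$) satisfies
$\|y_{k+1}\|=\rho\|y_k\|>0$ for all $k$. All least-squares problems along this run have unique solutions.
\end{proposition}

\section{Consequence for the Fixed-Stress-L-scheme}\label{sec:fsl}

In~\cite[Section~5]{Both}, the discrete equations of unsaturated poroelasticity in $d\in\{2,3\}$ space dimensions are reduced to the pressure equation
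\[
 \mathbf b(\bp)+\tau\bD\bK(\bp)(\mathbf f_q+\bD^\top\bp)=\mathbf f_p .
\]
Here $\tau$ is the time step, $\mathbf b$ the fluid volume, $\bK$ the permeability matrix and $\bD$ the discrete divergence. With the mass matrix $\bM$ and the total stabilization parameter $L$,
the Fixed-Stress-L-scheme is the map $g:\bp^{i-1}\mapsto\bp^i$ defined by
\[
 L\bM(\bp^i-\bp^{i-1})+\mathbf b(\bp^{i-1})+\tau\bD\bK(\bp^{i-1})(\mathbf f_q+\bD^\top\bp^i)=\mathbf f_p .
\]
Let $\bp_*$ be a solution at which $\mathbf b$ and $\bK$ are differentiable. We assume the following, with $\|u\|_{\bM}^2=u^\top\bM u$ and so on.
\begin{itemize}
\item[(F1)] $\bJ=\mathbf b'(\bp_*)$ is symmetric, and $l_b\bM\le\bJ\le L_b\bM$ with $l_b>0$.
\item[(F2)] $\bS=\bD\bK(\bp_*)\bD^\top$ is symmetric, and its eigenvalues $\mu_1\le\mu_2\le\dots$ relative to $\bM$ satisfy $\mu_l\ge c_\Omega\,l^{2/d}$ with $c_\Omega>0$.
\item[(F3)] The matrix $\bC$ given by $\bC u=\bD(\bK'(\bp_*)u)(\mathbf f_q+\bD^\top\bp_*)$ satisfies $|w^\top\bC u|\le\Gamma\|u\|_{\bM}\|w\|_{\bS}$.
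\end{itemize}
Assumption~(F1) is derived in~\cite{Both} for non-vanishing residual saturation. Assumption~(F2) is a discrete Weyl bound, and~(F3) expresses bounded fluxes and a Lipschitz continuous permeability.

\begin{corollary}\label{cor:fsl}
Assume~(F1)--(F3). Apply AA($m$) to $g$, with least squares in the norm of $\bE=L\bM+\tau\bS$, and let
\[
 m\ge4h,\qquad h=\Big\lceil\Big(\frac{4L_b}{c_\Omega\tau}\Big)^{d/(d+2)}\Big\rceil .
\]
\begin{itemize}
\item[(i)] If $\mathbf b$ is affine and $\bK$ is constant, as for the linear Biot equations, then plain and constrained AA($m$) converge from every start, for every $L\ge0$.
\item[(ii)] If $L\ge l_b$ and $\tau\Gamma^2<l_b$, then AA($m$) with the constraint $\sum_j|\alpha_j|\le\Lambda$ converges locally r-linearly to $\bp_*$.
\end{itemize}
\end{corollary}

\begin{proof}
Differentiation gives $g'(\bp_*)=\bE^{-1}(L\bM-\bJ-\tau\bC)$. In case~(i), we have $\bC=0$. Take $P=\bE^{-1}\bJ$ and $M_0=L\bE^{-1}\bM$, so that $\|M_0\|_{\bE}=L/(L+\tau\mu_1)<1$.

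In case~(ii), take $P=\bE^{-1}(\bJ-l_b\bM)$ and $M_0=\bE^{-1}((L-l_b)\bM-\tau\bC)$. Then
\[
 |w^\top\bE M_0u|\le\|u\|_{\bM}\big((L-l_b)\|w\|_{\bM}+\tau\Gamma\|w\|_{\bS}\big)
 \le\Big(\Big(1-\frac{l_b}L\Big)^2+\frac{\tau\Gamma^2}L\Big)^{1/2}\|u\|_{\bE}\|w\|_{\bE}.
\]
The constant is less than one, because $(1-l_b/L)^2\le1-l_b/L$ and $\tau\Gamma^2<l_b$.

In both cases, (A1) holds in the $\bE$-inner product, and we may take $\kappa\ge1/2$. By the min-max principle, $c_l(P)\le L_b/(\tau c_\Omega l^{2/d})$. Hence
\[
 \kappa H_h(P)\ge\frac{\tau c_\Omega}{2L_b}\sum_{l=1}^hl^{2/d}\ge\frac{\tau c_\Omega}{4L_b}\,h^{1+2/d}\ge1 .
\]
Theorems~\ref{thm:constrained} and~\ref{thm:nonlinear} apply.
\end{proof}

\begin{remark}[Choice of $L$ and of the norm]
The convergence theorem for the unaccelerated scheme in~\cite{Both} requires $L\ge L_b/2$. Corollary~\ref{cor:fsl} involves only the lower bound $l_b$, and in the linear case no
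stabilization is needed at all. The depth is independent of $L$, and it is independent of the mesh whenever $L_b$ and $c_\Omega$ are.
The result concerns acceleration of the pressure in the norm of $\bE$, which is the matrix of the flow step at the solution. It does not cover the Euclidean norm on all unknowns, as used in~\cite{Both}.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

For symmetric iterations, the stabilizing effect of Anderson acceleration depends on the type of instability. Overshooting modes can always be compensated. Each of them costs at most one stored vector,
apart from a fixed overhead, and for arbitrary starts this count is optimal. Modes with eigenvalues larger than one admit no such guarantee. Instabilities caused by a small stabilization parameter
are of the first type, which is consistent with the observations in~\cite{Both}.

Three questions remain open. First, under~(A2), does $m\ge p$ suffice, or more generally $H_{m+1}(-M)>1$? Our constants and rates have not been optimized, but the method does not reach this threshold.
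Second, Propositions~\ref{prop:cycle} and~\ref{prop:positive} use warm starts, and we do not know whether they hold for the standard start. Third, Proposition~\ref{prop:false} leaves open whether Claim~(C)
holds for almost every initial guess.

\appendix
\section{Proof of Proposition~\ref{prop:positive}}\label{sec:appendix}

For $\rho\ge1$, let $T$ be the symmetric matrix of order $m+2$ defined by
\[
 v^\top Tv=(1-\rho^2)v_0^2+\sum_{j=1}^{m+1}(v_j-\rho v_{j-1})^2 .
\]
It is tridiagonal, with diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and off-diagonal entries $-\rho$. By the oscillation theory of Jacobi matrices~\cite{GantmacherKrein}, its eigenvalues
$\mu_0<\mu_1<\dots<\mu_{m+1}$ are simple, and the unit eigenvector $f_l$ has non-zero end entries and $l$ sign changes. By simplicity, $\mu_l$ and $f_l$ depend smoothly on $\rho$.
As $T$ commutes with the reversal of indices, $f_1$ is antisymmetric. Hence $f_1$ is orthogonal to $\one=(1,\dots,1)$.

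The form is positive definite on $\{v_0=0\}$, so $\mu_1>0$. For $\rho>1$, it is negative at $v_j=\rho^j$, so $\mu_0<0$. Multiplying out shows that the Toeplitz matrix
$K=(\rho^{|i-j|})$ equals $(1-\rho^2)T^{-1}$. With $\sigma=(\rho^2-1)/\mu_1$, the eigenvalues of $K+\sigma I$ are
\[
 k_l=(\rho^2-1)\Big(\frac1{\mu_1}-\frac1{\mu_l}\Big).
\]
Thus $k_1=0$, and $k_l>0$ for $l\ne1$. Define
\[
 \nu=\Big(\sum_{l\ne1}\frac{\ip{f_l}{\one}^2}{k_l}\Big)^{-1},\qquad G=K+\sigma I-\nu\one\one^\top .
\]
Since $\one$ lies in the range of $K+\sigma I$, the matrix $G$ is positive semidefinite of rank $m$. It is also Toeplitz.

As $\rho\downarrow1$, we have $\sigma\to0$ and $K\to\one\one^\top$, and $f_0$ becomes parallel to $\one$. Hence $\ip{f_0}{\one}^2/k_0\to1$. For $l\ge2$, we have
$\ip{f_l}{\one}=O(\rho-1)$, while $k_l/(\rho-1)$ has a positive limit. Therefore $\nu\to1$ and $G_{00}=1+\sigma-\nu\to0$. On the other hand,
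$2G_{00}\ge G_{02}-G_{01}=\rho^2-\rho\to\infty$ as $\rho\to\infty$. By continuity, there is $\rho>1$ with
\[
 \nu/\lambda_++G_{00}/\lambda_-=1 .
\]

Write $G/\lambda_-$ as the Gram matrix of $z_0,\dots,z_{m+1}\in\R^m$. As $G$ is Toeplitz, there is an orthogonal matrix $U$ with $Uz_j=z_{j+1}$ for $0\le j\le m$. Set
\[
 v_k=\rho^k\big(\sqrt{\nu/\lambda_+},\;U^kz_0\big)\qquad(k\ge0).
\]
Then $\|v_k\|=\rho^k$, and $\ip{v_j}{Mv_i}=\rho^{i+j}(\nu+G_{0,j-i})=\|v_j\|^2$ for $0<j-i\le m+1$.

Up to diagonal scaling, the matrix $(\ip{v_j}{Mv_i})$ of any $m+1$ consecutive vectors is the leading principal submatrix of order $m+1$ of $K+\sigma I$. This submatrix is positive definite,
because the last entry of $f_1$ is non-zero. Hence $Mv_{k-m-1},\dots,Mv_{k-1}$ are linearly independent. Their affine hull is the hyperplane $\{r:\ip{v_k}{r}=\|v_k\|^2\}$, whose point of least norm is $v_k$.
Started from the residuals $Mv_0,\dots,Mv_m$, plain AA($m$) therefore produces $y_k=v_{k+m+1}$, with unique coefficients. \qed

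\end{document}
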